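\documentclass[12pt,a4paper]{amsart}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\def\PP{\mathcal P}

\begin{document}

\title{One generator suffices to show that the alternative operad is not Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Answering a question of Loday, Dzhumadil'daev and Zusmanovich \cite{dz} showed
that in characteristic zero the alternative operad, like its two one-sided
versions, is not Koszul. In the alternative case they use the dimension of the
component of arity $6$, found by computer. This note gives a short proof by
hand, the same for all three operads. The complex computing the homology of the
free algebra on one generator has finite length, and its top term grows too fast
to embed into the next one.

\section{The three operads and their Koszul duals}

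The ground field $K$ has characteristic zero, and algebras are not assumed to
have a unit. Write $(x,y,z) = (xy)z - x(yz)$. The \textit{right-alternative}
operad is defined by the identity
\begin{equation}\label{ra}\tag{RA}
(x,y,z) + (x,z,y) = 0 ,
\end{equation}
the \textit{left-alternative} operad by
\begin{equation}\label{la}\tag{LA}
(x,y,z) + (y,x,z) = 0 ,
\end{equation}
and the \textit{alternative} operad by both. Throughout, $\PP$ is any one of
these three.

We recall how the Koszul dual $\PP^!$ is defined \cite[\S 2.1]{gk}. The
multilinear nonassociative polynomials of degree $3$ have the basis
$$
l_\sigma = (x_{\sigma(1)} x_{\sigma(2)}) x_{\sigma(3)} , \qquad
r_\sigma = x_{\sigma(1)} (x_{\sigma(2)} x_{\sigma(3)}) \qquad (\sigma \in S_3) .
$$
Declare distinct basis elements orthogonal, and put
$\langle l_\sigma, l_\sigma \rangle = \sgn\sigma$ and
$\langle r_\sigma, r_\sigma \rangle = -\sgn\sigma$. If $R$ is the space of
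relations of $\PP$ in arity $3$, then $\PP^!$ is the operad with one binary
operation and relations $R^\perp$.

The duals are described completely in \cite[\S 1]{dz}. We need only a part of
that description, which can be seen directly.

\begin{proposition}
Every $\PP^!$-algebra is associative and satisfies the identity
$$
f(x,y) := x^2y + xyx + yx^2 = 0 .
$$
\end{proposition}

\begin{proof}
Put $a_\sigma = l_\sigma - r_\sigma$ and $s = \sum_{\sigma\in S_3} l_\sigma$. Then
$\langle a_\sigma, a_\tau \rangle = 0$ and
$\langle s, a_\sigma \rangle = \sgn\sigma$ for all $\sigma, \tau$. By (\ref{ra})
and (\ref{la}), the space $R$ is spanned by certain sums $a_\sigma + a_\tau$ with
$\sigma$ and $\tau$ of opposite parity. Hence $R^\perp$ contains all the
associators $a_\sigma$, as well as $s$. Setting $x_1 = x_2 = x$ and $x_3 = y$ in
$s = 0$ gives $2f(x,y) = 0$.
\end{proof}

\begin{corollary}
$\PP^!(n) = 0$ for $n \ge 7$.
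\end{corollary}

This follows from the Dubnov--Ivanov--Nagata--Higman theorem (see
\cite[\S 8.3]{drensky}), whose sharp form gives $n \ge 6$, as noted in \cite{dz}.
Any bound will do for us, so we reproduce the classical argument of Higgins.

\begin{proof}
Let $B$ be a $\PP^!$-algebra, and $I$ its ideal generated by all squares. In any
associative algebra,
$$
3x^2zy^2 = f(x,z)y^2 + f(x,zy)y + f(x,zy^2) - xzf(y,x) - zf(y,x^2) .
$$
So $x^2zy^2 = 0$ in $B$, whence $IBI = 0$. The algebra $B/I$ is associative and
anticommutative, so in it $xyz = -yzx = yxz = -xyz$. Thus $B^3 \subseteq I$, and
$B^7 \subseteq IBI = 0$.
\end{proof}

\section{The free algebra on one generator}

The homology $H_n^{\PP}(A)$ of a $\PP$-algebra $A$ is that of the complex
$$
\cdots \to C_3(A) \to C_2(A) \to C_1(A) \to 0 , \qquad
C_n(A) = M_n \otimes_{K[S_n]} A^{\otimes n} ,
$$
where $M_n = \PP^!(n)^* \otimes \sgn$. Each term of the differential replaces two
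tensor factors by their product. In particular, if $A$ is graded, then the
differential preserves the total degree of tensors. We need nothing else about it.

The only result we quote is the standard characterization of Koszulity
\cite[Theorem 4.2.5]{gk}:
\begin{quote}
\textit{A binary quadratic operad over a field of characteristic zero is Koszul
if and only if every free algebra over it has $H_n = 0$ for all $n \ge 2$.}
\end{quote}
This restates acyclicity of the Koszul complex of the operad, which is often
taken as the definition (see \cite[\S\S 7.4, 12.1]{lv}).

We apply it to the free algebra on one generator. The description of this algebra
amounts to power-associativity of right-alternative algebras, which goes back to
Albert \cite{albert}.

\begin{lemma}
The free $\PP$-algebra on one generator $t$ is the algebra $tK[t]$ of polynomials
without constant term.
\end{lemma}

\begin{proof}
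Passing to opposite algebras if necessary, we may assume that (\ref{ra}) holds.
Define $t^1 = t$ and $t^n = t^{n-1}t$. We show by induction on $n$ that the
products $u_j = t^{n-j}t^j$, $1 \le j \le n-1$, are all equal to $u_1 = t^n$.
For $1 \le j \le n-2$, identity (\ref{ra}) gives
$$
(t^{n-j-1}t^j)t + (t^{n-j-1}t)t^j = t^{n-j-1}(t^j t + t\,t^j) .
$$
The products in parentheses have degree less than $n$, so by the induction
hypothesis this reads $u_1 + u_j = 2u_{j+1}$. Hence
$u_1 = u_2 = \dots = u_{n-1}$.

The free algebra is therefore spanned by the powers of $t$, which multiply in the
usual way. They are linearly independent because the associative algebra $tK[t]$
is itself a $\PP$-algebra.
\end{proof}

\section{Non-Koszulity}

\begin{theorem}
In characteristic zero, none of the right-alternative, left-alternative and
alternative operads is Koszul.
\end{theorem}

\begin{proof}
By the Corollary, there is a largest $d$ with $M_d \ne 0$, and $d \ge 2$ since
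$\dim M_2 = 2$. By the Lemma, $A = tK[t]$ is a free $\PP$-algebra. Suppose that
$\PP$ is Koszul. Then $H_d^{\PP}(A) = 0$ and $C_{d+1}(A) = 0$, so the differential
$C_d(A) \to C_{d-1}(A)$ is injective. Let $m \ge d$, and compare the parts of
these two spaces of degree at most $dm$ in $t$.

The group $S_d$ permutes the basis $t^{i_1} \otimes \dots \otimes t^{i_d}$ of
$A^{\otimes d}$. Each choice of exponents $1 \le i_1 < \dots < i_d \le m$ gives a
different free orbit, and so a separate direct summand of $C_d(A)$, isomorphic to
$M_d \ne 0$ and of degree at most $dm$. Thus the part of $C_d(A)$ in question has
dimension at least $\binom{m}{d}$.

On the other hand, $A^{\otimes (d-1)}$ has at most $(dm)^{d-1}$ basis tensors of
degree at most $dm$. Injectivity therefore yields
$$
\binom{m}{d} \le (dm)^{d-1} \dim M_{d-1} .
$$
This fails for large $m$, as the left side grows like $m^d$ and the right side
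like $m^{d-1}$.
\end{proof}

The same count shows that $H_d^{\PP}(tK[t])$ is infinite-dimensional.

\section{Remarks and questions}

The proof in \cite{dz}, its variant in \cite[\S 4.2]{gr}, and the classification
of Bremner and Dotsenko \cite{bd}, which refers to \cite{dz} for the alternative
case, all rest on the Ginzburg--Kapranov equation for Poincar\'e series. That
equation is the Euler characteristic of the Koszul complex, and refuting it in the
manner of \cite{dz} requires exact dimensions. We keep the nilpotency of the dual
operad from \cite{dz}. Combining it with power-associativity lets us compare
orders of growth instead, so that even the value of $d$ is irrelevant.

Neither of these two properties suffices alone. The associative operad is
power-associative, the magmatic operad has a nilpotent dual, and both are Koszul.

In characteristic $3$ the dual alternative operad is not nilpotent (see
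\cite{dotsenko}), so the complex has no top term and our argument does not apply.
Can the homology of $tK[t]$ still be used there? In characteristic zero, it would
be interesting to compute this homology completely.

\end{document}
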